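# A short proof of König's theorem on stable primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** König proved that a rational function over a number field has a density zero set of stable primes if it has a wandering critical point whose multiplicity has a prime factor not dividing the degree. We give a short proof based on a Sylow double count and one identity for valuations. It uses neither the classification of finite simple groups nor specialization theorems for inertia groups. We also show that Faltings's theorem, on which the original proof depends, can be replaced by the Mordell–Weil theorem.

## 1. Introduction

Let $K$ be a number field, let $f\in K(X)$ have degree $d\ge 2$, and let $a\in K$. Write $f^n$ for the $n$-th iterate of $f$, and $e(z)$ for the multiplicity (local degree) of $f$ at $z\in\mathbb P^1(\overline K)$. Let $A_n$ be the monic numerator of $f^n-a$ in lowest terms. A prime $\mathfrak p$ of $K$ is *stable* for $(f,a)$ if every $A_n$, $n\geq1$, is $\mathfrak p$-integral and irreducible modulo $\mathfrak p$.

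**Theorem** (König [1, Theorem 1.1]). *Suppose that $\alpha\in\mathbb P^1(\overline K)$ has infinite forward orbit under $f$, and that $e(\alpha)$ is divisible by a prime $q\nmid d$. Then, for every $a\in K$, the set of stable primes of $(f,a)$ has natural density zero.*

### Previous work

Ferraguti [4] and König–Neftin–Rosenberg [5] proved density zero under largeness hypotheses on the Galois groups of the iterates. Mérai–Ostafe–Shparlinski [6] and Ostafe–Shparlinski [7] proved it, with explicit rates, for a class of polynomials that includes the postcritically infinite quadratics over $\mathbb Z$.

The only earlier proof of the Theorem that I know is König's. Besides Chebotarev's theorem, it imports three results:

1. Bounds for the proportion of full cycles in imprimitive groups [2, Proposition 3.2]. Their proof uses the list of primitive groups containing a full cycle, and hence the classification of finite simple groups.
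2. The specialization inertia theorem, with an explicit set of exceptional primes that is controlled under base change.
3. A lemma of Bridy et al. on prime divisors of orbits [3, Lemma 12]. It is deduced from a theorem of Darmon and Granville, and hence from Faltings's theorem.

### What is new

We keep König's plan of showing that $q$ divides infinitely many steps in the tower of splitting fields, and that each such step lowers the proportion of full cycles. The proofs of both parts are new, and none of the three results above is used.

- The group theory becomes one double count (Lemma 1). No primitive groups, wreath products or case distinctions occur.
- The local analysis becomes identity (1) below, an instance of Gauss's lemma. It lifts the whole orbit of $\alpha$ to rational points of one explicit curve of genus at least $2$.
- Faltings's theorem then finishes the proof in one line. Section 5 gives an alternative ending that needs only the Mordell–Weil theorem and basic properties of heights.

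The double count combines two classical devices, the Frattini argument and orbit counting in a coset. The idea that restricted ramification forces perfect powers into a critical orbit comes from [3], where it is carried out with Newton polygons. Superelliptic curves are used for related purposes in [8] and [9]. Section 5 applies the method of Dem'janenko and Manin [12, §5.2].

## 2. Setup

We may assume that a stable prime exists, so that every $A_n$ is irreducible over $K$. For $n\ge1$ put
$$T_n=f^{-n}(a)\subset\mathbb P^1(\overline K).$$
The map $f\colon T_{n+1}\to T_n$ is surjective and Galois-equivariant.

We first check that $\infty\notin T_n$, which is automatic for polynomials. If $\infty\in T_n$, then $T_n$ has two Galois orbits. So $T_{n+1}$ has at least two, and it also contains $\infty$. Hence $f(a)=f^{n+1}(\infty)=a$, and irreducibility forces $T_n=T_{n+1}=\{a,\infty\}$. Then $f$ permutes this set and fixes $a$, contradicting $f^n(\infty)=a$.

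Thus $\deg A_n=d^n$, and $T_n$ consists of $d^n$ distinct points, each of degree $d^n$ over $K$. In particular:

$$\text{the sets $T_n$ are pairwise disjoint, and $f^n$ is unramified at every point of $T_n$.}\tag{$*$}$$

Let $K_n=K(T_n)$, so that $K_{n-1}\subseteq K_n$. Let $c_n$ be the proportion of elements of $G_n=\operatorname{Gal}(K_n/K)$ that are *full cycles*, meaning that they act on $T_n$ as a single cycle.

A stable prime is unramified in $K_n$, and its Frobenius elements are full cycles. By Chebotarev's theorem, the stable primes have upper density at most $c_n$ for every $n$. The two lemmas below give $c_n\to0$, which proves the Theorem.

## 3. Counting full cycles

**Lemma 1.** *For $n\ge2$ we have $c_n\le c_{n-1}$. If $q$ divides $[K_n:K_{n-1}]$, then $c_n\le(1-2^{-d})\,c_{n-1}$.*

*Proof.* A full cycle of $G_n$ restricts to a full cycle of $G_{n-1}$, which gives the first claim.

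Suppose that $q$ divides the order of $N=\operatorname{Gal}(K_n/K_{n-1})$. Let $\mathcal F$ be the family of fixed-point sets in $T_n$ of the Sylow $q$-subgroups of $N$. These sets are nonempty because $q\nmid|T_n|$. They are proper because $N$ acts faithfully. So no full cycle preserves a member of $\mathcal F$. The group $G_n$ permutes $\mathcal F$ because $N$ is normal, and $N$ is transitive on $\mathcal F$ by Sylow's theorem.

Let $gN$ be the coset lying over a full cycle of $G_{n-1}$. Count the pairs
$$(\sigma,F)\in gN\times\mathcal F\quad\text{with}\quad\sigma F=F.$$
By transitivity, each $F$ occurs in $|N|/|\mathcal F|$ pairs, so there are exactly $|N|$ pairs.

On the other hand, every cycle of an element $\sigma\in gN$ maps onto $T_{n-1}$. So $\sigma$ has at most $d$ cycles, and it preserves at most $2^d$ subsets of $T_n$. Hence at least $2^{-d}|N|$ elements of $gN$ occur in a pair, and none of them is a full cycle. Summing over these cosets proves the lemma. ∎

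## 4. The degrees in the tower

**Lemma 2.** *The prime $q$ divides $[K_n:K_{n-1}]$ for infinitely many $n$.*

*Proof.* Suppose not. Choose $m\ge2$ such that $q\nmid[K_k:K_m]$ for all $k\ge m$. Let $L$ be a finite extension of $K_m$ over which $\alpha$ is defined.

Put $\alpha_n=f^n(\alpha)$ and $T=\bigcup_{n\ge1}T_n$. The set $T$ is closed under taking preimages, and by $(*)$ it does not contain the critical point $\alpha$. So it contains no $\alpha_n$.

Since $q\le e(\alpha)\le d$ and $q\nmid d$, we have $d\geq3$. We can therefore choose six distinct points $b_1,\dots,b_6\in T_2$. Put
$$R(X)=\frac{(X-b_1)(X-b_2)(X-b_3)}{(X-b_4)(X-b_5)(X-b_6)}\in L(X).$$
We will show that all the values $R(\alpha_n)$, $n\ge1$, are $q$-th powers in a single number field.

Write $f=[F_0:F_1]$ with coprime binary forms of degree $d$ over $K$. Choose a finite set $S$ of primes of $L$ such that the ring of $S$-integers is principal and, at every prime of $\overline K$ not above $S$:

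- the $b_i$ and the coefficients of $F_0,F_1$ are integral;
- the resultant of $F_0$ and $F_1$ is a unit;
- distinct points of $f^{-1}(\alpha_1)$ have distinct reductions.

Fix a prime of $L$ outside $S$. Let $v$ be its valuation, normalized by $v(L^\times)=\mathbb Z$, and extend $v$ to $\overline K$.

**Step 1: an identity.** Write points of $\mathbb P^1(\overline K)$ in *primitive* coordinates, that is, $x=[x_0:x_1]$ with $\min(v(x_0),v(x_1))=0$. Set
$$\delta(x,y)=v(x_0y_1-x_1y_0)\in[0,\infty].$$
This function is symmetric, and it is positive exactly when $x$ and $y$ have the same reduction. It satisfies the standard identity
$$\delta(f(x),y)=\sum_{z\in f^{-1}(y)}e(z)\,\delta(x,z).\tag{1}$$

To prove it, note that the form $y_1F_0-y_0F_1$ has nonzero reduction, because the resultant is a unit. By Gauss's lemma it is therefore a unit times $\prod_z(z_1X_0-z_0X_1)^{e(z)}$. The pair $(F_0(x_0,x_1),F_1(x_0,x_1))$ is primitive, again because the resultant is a unit. Evaluating the form at $(x_0,x_1)$ and taking valuations gives (1).

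**Step 2: divisibility along the orbit.** Let $\Lambda$ be the group of rational numbers with denominator prime to $q$. For $k\ge m$, the extension $LK_k/L$ is Galois of degree prime to $q$, so its ramification indices are prime to $q$. Hence $\delta(\alpha,z)\in\Lambda$ for all $z\in T$. We claim that
$$\delta(\alpha_n,b)\in q\Lambda\qquad\text{for all }n\ge1\text{ and all }b\in T.\tag{2}$$

First let $n=1$. We may assume that $\delta(\alpha_1,b)>0$. By (1), some $z\in f^{-1}(b)\subset T$ has the same reduction as $\alpha$. Then $\delta(z,w)=0$ for every $w\in f^{-1}(\alpha_1)$ other than $\alpha$. By symmetry and (1),
$$\delta(\alpha_1,b)=\delta(f(z),\alpha_1)=\sum_{w\in f^{-1}(\alpha_1)}e(w)\,\delta(z,w)=e(\alpha)\,\delta(z,\alpha)\in q\Lambda.$$
The claim follows by induction, since (1) expresses $\delta(\alpha_{n+1},b)$ as a sum of terms $\delta(\alpha_n,z)$ with $z\in T$.

**Step 3: lifting the orbit to a curve.** By (2), for all $n\ge1$,
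$$v(R(\alpha_n))=\sum_{i=1}^3\delta(\alpha_n,b_i)-\sum_{i=4}^6\delta(\alpha_n,b_i)\in\mathbb Z\cap q\Lambda=q\mathbb Z.$$
This holds at every prime outside $S$, so $R(\alpha_n)$ is an $S$-unit times a $q$-th power in $L^\times$. The group of $S$-units is finitely generated. Adjoining $q$-th roots of its generators gives a number field $E$ such that $R(\alpha_n)=\beta_n^q$ with $\beta_n\in E^\times$ for all $n\ge1$.

Let $C$ be the smooth projective model of the curve
$$Y^q=R(X).$$
The $\alpha_n$ are distinct, so $\alpha_n\ne\infty$ for all large $n$. For these $n$ we obtain distinct points
$$P_n=(\alpha_n,\beta_n)\in C(E).\tag{3}$$

**Step 4: the contradiction.** The degree $q$ cover $X\colon C\to\mathbb P^1$ is totally ramified over the six points $b_i$ and unramified elsewhere. By Riemann–Hurwitz, $C$ has genus $2q-2\ge2$. A curve of genus at least $2$ has only finitely many points over a number field (Faltings [10]). This contradicts (3). ∎

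The proof of the Theorem is complete.

## 5. An ending without Faltings's theorem

This section is an alternative to Step 4. It uses the fact that (3) provides a point $P_n$ for *every* large $n$. We show that these points become orthogonal in the Mordell–Weil group of the Jacobian $J$ of $C$, which is impossible in finite rank.

Embed $C$ in $J$, using as base point the unique point $O$ above $b_1$. Every fibre of $X\colon C\to\mathbb P^1$ is linearly equivalent to $qO$, so it sums to zero in $J$.

Let $|\cdot|^2$ be the Néron–Tate height of an ample symmetric divisor $\Theta$ on $J$. It is a nonnegative quadratic form on $J(\overline K)$, and we write $\langle\cdot,\cdot\rangle$ for its bilinear form. Let $h$ be the absolute logarithmic height on $\mathbb P^1$. We use two textbook facts.

- **Mordell–Weil** [11, Part C]. The group $J(E)$ has finite rank $r$.
- **Heights on a curve** [11, §§B.3, B.5]. Let $D$ be an irreducible smooth projective curve over $\overline K$, let $X$ be a nonconstant function on $D$, and let $\varphi\colon D\to J$ be a morphism. Then, for $Q\in D(\overline K)$,
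$$\frac{|\varphi(Q)|^2}{h(X(Q))}\longrightarrow\frac{\deg\varphi^*\Theta}{\deg X}\qquad\text{as }h(X(Q))\to\infty.\tag{4}$$
The limit is positive if $\varphi$ is nonconstant.

Fix $j\ge1$. By $(*)$, the zeros and poles of $R$ and of $R\circ f^j$ are simple, and they lie in the disjoint sets $T_2$ and $T_{j+2}$ respectively. So these two functions are independent modulo $q$-th powers in $\overline K(X)^\times$. By Kummer theory, the curve
$$Y^q=R(X),\qquad Z^q=R(f^j(X))$$
is irreducible over $\overline K$. Its smooth projective model $D$ has two nonconstant maps to $C\subset J$, namely
$$u=(X,Y),\qquad w=(f^j(X),Z).$$
Applying (4) to $u$, $w$ and $u+w$ shows that $\langle u(Q),w(Q)\rangle/h(X(Q))$ tends to a limit $\lambda$.

Let $\tau$ be the automorphism of $D$ that multiplies $Z$ by a primitive $q$-th root of unity. It preserves $X$ and $u$. The points $w(\tau^iQ)$, $0\le i<q$, form a fibre of $C\to\mathbb P^1$, so they sum to zero. Therefore
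$$\sum_{i=0}^{q-1}\langle u(\tau^iQ),w(\tau^iQ)\rangle=\Big\langle u(Q),\sum_{i=0}^{q-1}w(\tau^iQ)\Big\rangle=0.$$
Dividing by $h(X(Q))$ and passing to the limit gives $q\lambda=0$, so $\lambda=0$.

Now take $Q=(\alpha_n,\beta_n,\beta_{n+j})$, so that $u(Q)=P_n$ and $w(Q)=P_{n+j}$. The $\alpha_n$ are distinct points of $\mathbb P^1(L)$, so $h(\alpha_n)\to\infty$ by Northcott's theorem. Since $\lambda=0$ and the limits (4) for $u$ and $w$ are positive,
$$\lim_{n\to\infty}\frac{\langle P_n,P_{n+j}\rangle}{|P_n|\,|P_{n+j}|}=0\qquad\text{for each }j\ge1.$$
Hence the normalized Gram matrix of $P_n,P_{n+1},\dots,P_{n+r}$ tends to the identity. For large $n$, these are $r+1$ independent points of the rank $r$ group $J(E)$, a contradiction. ∎

## References

[1] J. König, *On the set of stable primes for postcritically infinite maps over number fields*, arXiv:2408.13477.

[2] J. König, *Sparsity of stable primes for dynamical sequences*, arXiv:2402.18772.

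[3] A. Bridy, P. Ingram, R. Jones, J. Juul, A. Levy, M. Manes, S. Rubinstein-Salzedo and J. H. Silverman, *Finite ramification for preimage fields of postcritically finite morphisms*, arXiv:1511.00194.

[4] A. Ferraguti, *The set of stable primes for polynomial sequences with large Galois group*, arXiv:1704.02204.

[5] J. König, D. Neftin and S. Rosenberg, *Polynomial compositions with large monodromy groups and applications to arithmetic dynamics*, arXiv:2401.17872.

[6] L. Mérai, A. Ostafe and I. E. Shparlinski, *Dynamical irreducibility of polynomials modulo primes*, arXiv:1905.11657.

[7] A. Ostafe and I. E. Shparlinski, *On the frequency of primes preserving dynamical irreducibility of polynomials*, arXiv:2407.20464.

[8] J. Cahn, R. Jones and J. Spear, *Powers in orbits of rational functions: cases of an arithmetic dynamical Mordell–Lang conjecture*, arXiv:1512.03085.

[9] A. Ferraguti, P. Ingram and C. Pagano, *Abelian dynamical Galois groups over global function fields*, arXiv:2609.24920.

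[10] G. Faltings, *Endlichkeitssätze für abelsche Varietäten über Zahlkörpern*, Invent. Math. 73 (1983), 349–366.

[11] M. Hindry and J. H. Silverman, *Diophantine Geometry: An Introduction*, Graduate Texts in Mathematics 201, Springer, 2000.

[12] J.-P. Serre, *Lectures on the Mordell–Weil Theorem*, Vieweg, 1989.
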